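\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathrm{G}}
\def\Grat{\mathrm{Q}}
\newcommand{\gauss}[1]{\left\lfloor #1\right\rfloor}

\numberwithin{equation}{section}

\title[The Betke--Henk--Wills conjecture for large bodies]{The Betke--Henk--Wills conjecture for large convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betke, Henk and Wills conjectured in 1993 that a convex body in $\R^n$ with successive minima $\lambda_1,\dots,\lambda_n$ contains at most $\prod_i\lfloor 2/\lambda_i+1\rfloor$ integral points. This is known for $n\leq 3$. We prove it in every dimension for all bodies whose minimum $\lambda_{n-3}$ lies below a constant depending only on $n$. Hence, among all polytopes with given successive minima, a box has the largest rational Ehrhart quasi-polynomial at every dilation factor beyond a uniform bound. Furthermore, in each dimension the conjecture reduces to checking an explicit finite set of integral polytopes. The main step is a proof of Malikiosis' discrete monotonicity property for large moduli.
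\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex body} is a compact convex subset of $\R^n$ with interior points. We write $\vol$, $\conv$ and $\lin$ for volume, convex hull and linear hull, and we put $\G(K)=\#(K\cap\Z^n)$. Linke \cite{Linke} showed that for a rational polytope $P$ the counting function
\[\Grat(P,r)=\G(rP)\]
is a quasi-polynomial in the rational, or even real, dilation factor $r\geq 0$, and she began the study of the extremal values of its coefficients. Here we ask for the largest values of $\Grat(P,r)$ itself, given the size of $P$ relative to the lattice.

This size is measured by the successive minima. For a convex body $K$, let $\lambda_i(K)$ be the least $\lambda>0$ such that $\frac{\lambda}{2}(K-K)$ contains $i$ linearly independent integral points, and let
\[q_i(K)=\gauss{\frac{2}{\lambda_i(K)}+1},\qquad i=1,\dots,n.\]
Then $q_1(K)\geq\dots\geq q_n(K)\geq 1$. Minkowski's second theorem says that $\vol(K)\leq\prod_i 2/\lambda_i(K)$. The following discrete version would imply it.

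\begin{conjecture}[Betke, Henk, Wills, 1993, \cite{BHW}]\label{conj}
Every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:bhw}
\G(K)\leq q_1(K)\,q_2(K)\cdots q_n(K).
\end{equation}
\end{conjecture}

The conjecture was posed for $K=-K$ and extended to all convex bodies by Malikiosis \cite{Mal12}. Equality holds for every box $\prod_i[0,a_i]$ with real side lengths $a_i$.

Betke, Henk and Wills settled the planar case. Malikiosis proved \eqref{eq:bhw} for $n=3$ and under the condition $q_n\mid q_{n-1}\mid\dots\mid q_3$ in \cite{Mal12}, and for ellipsoids in \cite{Mal13}. Improving on Henk \cite{Henk}, he also showed that it always holds up to the factor $\frac4e\sqrt3^{\,n-1}$. Bey, Henk, Henze and Linke \cite{BHHL} approached the problem through the Ehrhart coefficients of special classes of polytopes. Freyer and Lucas \cite{FL} obtained $\G(K)\leq\prod_i(2/\lambda_i+n)$. For further estimates in terms of the volume and the successive minima see Tointon \cite{Tointon} and Wang and Xue \cite{WX}.

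No estimate that depends continuously on $K$ can yield \eqref{eq:bhw}, even for very large bodies. Indeed, the box with sides $q_i-\varepsilon$ attains equality, while its limit for $\varepsilon\to0$ contains $\prod_i(q_i+1)$ integral points. We prove the exact inequality for all large bodies. Throughout, let
\[C_n=2\,(8n)^{6n^3}.\]

\begin{theorem}\label{thm:large}
Inequality \eqref{eq:bhw} holds for every convex body $K\subset\R^n$ with $q_n(K)\geq C_n$.
\end{theorem}

The threshold does not depend on the shape of $K$ or on the ratios of its minima. For rational Ehrhart quasi-polynomials this gives:

\begin{corollary}\label{cor:ehrhart}
Let $P\subset\R^n$ be an $n$-dimensional rational polytope with successive minima $\lambda_1,\dots,\lambda_n$, and let $B=\prod_i[0,2/\lambda_i]$, a box with the same successive minima. Then
\[\Grat(P,r)\leq\Grat(B,r)\quad\text{for all real }r\geq C_n\lambda_n/2.\]
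\end{corollary}

The body need not be large in all directions, as long as the conjecture is available for the remaining ones.

\begin{theorem}\label{thm:mixed}
Let $1\leq d<n$, and suppose that Conjecture \ref{conj} is true in dimension $n-d$. Then \eqref{eq:bhw} holds for every convex body $K\subset\R^n$ with
\[q_d(K)\geq C_n^{(n+1)^{n-d}}.\]
In particular, for $n\geq4$ it holds whenever $q_{n-3}(K)\geq C_n^{(n+1)^3}$.
\end{theorem}

The case $d=1$ turns the conjecture into a finite problem in each dimension. As usual, a polytope is \emph{integral} if its vertices are, and a \emph{unimodular transformation} is an affine map of $\R^n$ that maps $\Z^n$ onto itself.

\begin{corollary}\label{cor:finite}
If Conjecture \ref{conj} is true in dimension $n-1$, then up to unimodular transformations only finitely many integral polytopes in $\R^n$ violate \eqref{eq:bhw}. In particular, this is so for $n=4$. There is an algorithm that decides, for any given $n$, whether the conjecture is true in dimension $n$.
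\end{corollary}

These results rest on a statement about residue classes. For a compact convex set $K\subset\R^k$ and a positive integer $s$, let $N_s(K)$ be the number of classes of $\Z^k/s\Z^k$ that meet $K$. Malikiosis \cite[Section 4.2]{Mal12} introduced the \emph{discrete monotonicity property}, which asks that $N_s(K)/s^k$ be non-increasing in $s$, and observed that it would imply \eqref{eq:bhw}. Xue \cite{Xue} recently proved it for $k\leq2$. We prove it in all dimensions as soon as the larger modulus is large.

\begin{theorem}\label{thm:mono}
Let $K\subset\R^k$ be compact and convex, and let $1\leq q\leq t$ be integers with $t\geq C_k$. Then
\[\frac{N_t(K)}{t^k}\leq\frac{N_q(K)}{q^k}.\]
\end{theorem}

The difficult case is $t=q+1$. The corresponding inequality for volumes is obvious, but it holds with a margin that may be much smaller than the error made in replacing integral points by volume. We therefore count the classes that $K$ misses, and we consider the difference of their numbers modulo $q+1$ and modulo $q$. This difference can only decrease when $K$ grows. So we may thicken $K$ and average over translates, which passes to volumes without any error term. The price is that the thickening covers some of the missed classes. We control this loss by showing that a fixed proportion of them persists, modulo $q+1$, when $K$ grows in a suitable direction.

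We do not prove Conjecture \ref{conj} in full. It remains open for small bodies, and our constants, which we have not optimized, are far too large for the algorithm of Corollary \ref{cor:finite} to be practical.

Section \ref{sec:res} contains the proof of Theorem \ref{thm:mono}. In Section \ref{sec:min} we deduce Theorems \ref{thm:large} and \ref{thm:mixed} and their corollaries.

\section{Residue classes}\label{sec:res}

In this section we work in $\R^k$. Let $M_s(K)=s^k-N_s(K)$ be the number of classes modulo $s$ that miss $K$. Let $v(K)\in[0,1]$ be the volume of the image of $K$ in the torus $\R^k/\Z^k$. The function $v$ is monotone under inclusion and invariant under all translations.

A \emph{cell} is a parallelepiped $\Pi=\sum_{i=1}^k[0,u_i]$ spanned by linearly independent vectors $u_i\in\Z^k$. It covers almost every point of the torus the same number of times. Hence a $\Z^k$-periodic function has the same mean over $\Pi$ as over the torus, and every translate of $\Pi$ meets $\Z^k$. If $K$ is convex and $su_i\in K-K$ for all $i$, then $K$ contains a translate of each segment $[0,su_i]$. Taking the Minkowski average of these segments, we see that
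\begin{equation}\label{eq:cell}
K\text{ contains a translate of }\tfrac{s}{k}\,\Pi.
\end{equation}

We begin with some standard facts.

\begin{lemma}\label{lem:vol}
Let $K$ be compact and convex, $\Pi$ a cell and $s$ a positive integer.
\begin{enumerate}
\item[(i)] The mean of $N_s(K+\xi)$ over $\xi\in\Pi$, or over $\xi\in-\Pi$, is $s^k\,v(K/s)$.
\item[(ii)] $N_s(K)\leq s^k\,v((K+\Pi)/s)$ and $s^k\,v(K/s)\leq N_s(K+\Pi)$.
\item[(iii)] $v(K)\leq v(\lambda K)\leq\lambda^k\,v(K)$ for all real $\lambda\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\xi\mapsto N_s(K+\xi)$ is $\Z^k$-periodic. It counts the classes $x\in\Z^k/s\Z^k$ with $x-\xi\in K+s\Z^k$. Since the cubes $x-[0,1)^k$ tile $\R^k/s\Z^k$, integration over $\xi\in[0,1)^k$ gives (i). Part (ii) follows from (i), because $K\subset K+\Pi-\xi$ and $K+\xi\subset K+\Pi$ for $\xi\in\Pi$.

The first inequality in (iii) holds since $\lambda K$ contains a translate of $K$. For real $\sigma>0$, let $D_\sigma$ be the set of $x\in K$ such that $x-\sigma u\notin K$ for all lexicographically positive $u\in\Z^k$. It contains exactly one point of each coset of $\sigma\Z^k$ that meets $K$, so $\vol(D_\sigma)=\sigma^kv(K/\sigma)$. By convexity $D_{1/\lambda}\subset D_1$, which is the second inequality.
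\end{proof}

Until the end of the proof of Proposition \ref{prop:step}, we fix a positive integer $q$ and put
\[t=q+1,\qquad \Psi(K)=M_t(K)-M_q(K).\]
The next lemma represents each missed class by a point closest to $K$. A similar choice is used by Malikiosis in \cite[Lemmas 2.3 and 2.4]{Mal12}.

\begin{lemma}\label{lem:nearest}
Let $K\subset K'$ be non-empty compact convex sets. There is a set $X\subset K'\cap\Z^k$ of $N_q(K')-N_q(K)$ points, pairwise incongruent modulo $t$, such that for each $x\in X$ the class $x+t\Z^k$ misses
\begin{equation}\label{eq:grow}
K+\tfrac1q\bigl(\conv(K\cup\{x\})-x\bigr).
\end{equation}
Furthermore, $\Psi(K)\geq\Psi(K')\geq0$.
\end{lemma}

\begin{proof}
Let $f(x)=\dist(x,K)$, a convex function, and compare points by the pairs $(f(x),|x|^2)$ in lexicographic order. In each class modulo $q$ that meets $K'$ but not $K$, choose a point of $K'$ with the least pair. Let $X$ be the set of chosen points.

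Suppose that $x$ and $x'=x+tu$ belong to $X$, where $0\neq u\in\Z^k$. We may assume that the pair of $x'$ is not greater than that of $x$. The point $x+qu$ lies strictly between $x$ and $x'$, and thus in $K'$. Since $f$ is convex and $|\cdot|^2$ is strictly convex, its pair is smaller than that of $x$. This contradicts the choice of $x$.

Next suppose that $x+tu=y+(w-x)/q$ for some $x\in X$, $u\in\Z^k$, $y\in K$ and $w\in\conv(K\cup\{x\})$. Multiplying by $q/t$ we get
\[x+qu=\tfrac qt\,y+\tfrac1t\,w\in K',\qquad f(x+qu)\leq\tfrac1tf(w)\leq\tfrac1tf(x)<f(x),\]
which is again a contradiction.

The set \eqref{eq:grow} contains $K$. So the classes of the points of $X$ modulo $t$ meet $K'$ but not $K$, and $N_t(K')-N_t(K)\geq N_q(K')-N_q(K)$. This says that $\Psi(K)\geq\Psi(K')$. Comparing $K'$ in the same way with a large cube, for which $\Psi$ vanishes, we obtain $\Psi(K')\geq0$.
\end{proof}

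The enlargement \eqref{eq:grow} depends on $x$. We now find one enlargement that serves a fixed proportion of the missed classes.

\begin{lemma}\label{lem:persist}
Let $K$ be a convex body that contains a translate of $\frac qk\Pi$, where $\Pi$ is a cell. There is a compact convex set $\Sigma$, containing the origin and a translate of $\frac1{2k}\Pi$, such that
\[M_t(K+\Sigma)\geq(8k)^{-k}\,M_q(K).\]
\end{lemma}

\begin{proof}
Let $a+\frac qk\Pi\subset K$ and put $K'=a+k(K-a)$. Then $K'$ contains $K$ and $a+q\Pi$, so it meets every class modulo $q$. Hence the set $X$ of Lemma \ref{lem:nearest} has $M_q(K)$ points. For $w\in\R^k$ let
\[\Sigma_w=\tfrac1q\conv\bigl(\{0\}\cup(w+\tfrac12K)\bigr).\]
This set contains the origin and a translate of $\frac1{2k}\Pi$. If $x\in X$ and $w\in\frac12K-x$, then $w+\frac12K\subset K-x$. In this case $K+\Sigma_w$ is contained in \eqref{eq:grow}, and so it misses $x+t\Z^k$.

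Each of the sets $\frac12K-x$ has volume $2^{-k}\vol(K)$. All of them lie in $\frac12K-K'$, which is contained in a translate of $k(K-K)$. The Rogers--Shephard inequality \cite{RS} states that $\vol(K-K)\leq\binom{2k}{k}\vol(K)$, so this translate has volume at most $(4k)^k\vol(K)$. Therefore some $w$ belongs to $\frac12K-x$ for at least $(8k)^{-k}\,\#X$ points $x\in X$. These points are incongruent modulo $t$, and we take $\Sigma=\Sigma_w$.
\end{proof}

We also need a quantitative form of the monotonicity for volumes.

\begin{lemma}\label{lem:iso}
Let $L$ be a convex body that contains a translate of $\frac qk\Pi$, where $\Pi$ is a cell. Put $\eta=1-v(L/q)$ and $\eta'=1-v(L/t)$. Then $1-\eta\geq k^{-k}$, and for every real $\ell\geq1$,
\[\eta'-\eta\geq\frac{\eta\,(1-\ell^k\eta)}{\lceil kt/\ell\rceil}.\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vol}(iii), $1-\eta\geq v(\Pi/k)\geq k^{-k}v(\Pi)=k^{-k}$.

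Let $Y$ and $Y'$ be the complements of the images of $L/q$ and $L/t$ in the torus, and let $a+\frac qk\Pi\subset L$. For $z\in\frac1{kt}\Pi$ we have
\[\tfrac1tL+\tfrac1{qt}a+z\subset\tfrac1tL+\tfrac1{qt}L=\tfrac1qL,\]
and therefore $Y-z\subset Y'+\frac1{qt}a$. This applies in particular to $z=0$. Hence
\[g(z):=\vol\bigl((Y-z)\setminus Y\bigr)\leq\eta'-\eta\qquad\text{for }z\in\tfrac1{kt}\Pi.\]
Since $g(z+z')\leq g(z)+g(z')$, it follows that $g(z)\leq\lceil kt/\ell\rceil(\eta'-\eta)$ for all $z\in\frac1\ell\Pi$.

On the other hand, $g(z)=\eta-\vol((Y-z)\cap Y)$. The last term is non-negative and has mean $\eta^2$ over $\Pi$. So its mean over the subset $\frac1\ell\Pi$ is at most $\ell^k\eta^2$, and the mean of $g$ over this subset is at least $\eta(1-\ell^k\eta)$.
\end{proof}

Now we can treat consecutive moduli.

\begin{proposition}\label{prop:step}
Let $K\subset\R^k$ be compact and convex, and let $q\geq C_k/2$. Then $N_t(K)/t^k\leq N_q(K)/q^k$, where $t=q+1$.
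\end{proposition}

\begin{proof}
We use induction on $k$. For $k=1$ we have $N_s(K)=\min(s,\G(K))$, and the claim is clear. Let $k\geq2$ and $K\neq\emptyset$, and put
\[V=\lin\{u\in\Z^k: qu\in K-K\}.\]

Suppose first that $j=\dim V<k$. If $tu\in K-K$, then $qu\in K-K$. So two integral points of $K$ that are congruent modulo $q$ or modulo $t$ differ by a vector of $V$. For $s\in\{q,t\}$, the number $N_s(K)$ is thus the sum of the corresponding numbers for the sections of $K$ with the integral translates of $V$, taken with respect to the lattice $V\cap\Z^k$. By induction, or trivially if $j=0$, we get $N_t(K)\leq(t/q)^jN_q(K)$, which suffices.

Hence we may assume that $V=\R^k$. By \eqref{eq:cell}, $K$ contains a translate of $\frac qk\Pi$ for some cell $\Pi$, and so does $L=K+\Pi$. Define $\eta$ and $\eta'$ for this body $L$ as in Lemma \ref{lem:iso}, and put
\[h=\frac{M_q(K)}{q^k},\qquad\psi=\frac{\Psi(K)}{q^k},\qquad\theta=\Bigl(\frac tq\Bigr)^k-1\leq\frac{2k}q.\]
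The claim is equivalent to $\psi\geq\theta h$. We prove it in four steps.

\smallskip
\emph{1. Averaging over translates.} For $\xi\in\Pi$ we have $K\subset L-\xi$, and so $\Psi(K)\geq\Psi(L-\xi)$ by Lemma \ref{lem:nearest}. Taking the mean and using Lemma \ref{lem:vol}(i), we get $\psi\geq(1+\theta)\eta'-\eta$. Since $\eta'\geq\eta$ by Lemma \ref{lem:vol}(iii), this gives
\begin{equation}\label{eq:one}
\psi\geq\theta\eta+(\eta'-\eta).
\end{equation}

\emph{2. An additive comparison of $h$ and $\eta$.} Let $\beta=k/q$. The body $\beta K$ contains a translate of $\Pi$. Hence $L$ lies in a translate of $(1+\beta)K$, and $K$ contains a translate of $(1-\beta)K+\Pi$. By Lemma \ref{lem:vol}(ii) and (iii),
\[1-h\geq v\Bigl(\frac{1-\beta}qK\Bigr)\geq\Bigl(\frac{1-\beta}{1+\beta}\Bigr)^kv\Bigl(\frac{1+\beta}qK\Bigr)\geq(1-2k\beta)(1-\eta).\]
Therefore
\begin{equation}\label{eq:two}
h-\eta\leq 2k^2/q.
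\end{equation}

\emph{3. A multiplicative comparison of $h$ and $\eta$.} Let $\gamma=(8k)^{-k}$. Starting from $K_0=K$, we apply Lemma \ref{lem:persist} repeatedly and obtain bodies $K_{i+1}=K_i+\Sigma_i\supset K_i$ with $M_t(K_{i+1})\geq\gamma M_q(K_i)$. By Lemma \ref{lem:nearest},
\[M_q(K_{i+1})=M_t(K_{i+1})-\Psi(K_{i+1})\geq\gamma M_q(K_i)-\Psi(K).\]
Since $\gamma\leq\frac12$ and $\Psi(K)\geq0$, it follows that
\[M_q(K_{4k})\geq\gamma^{4k}M_q(K)-2\Psi(K).\]
Each $\Sigma_i$ contains a translate of $\frac1{2k}\Pi$. So $K_{4k}$ contains a translate of $K+2\Pi=L+\Pi$, and Lemma \ref{lem:vol}(ii) gives $M_q(K_{4k})\leq q^k\eta$. With $A=\gamma^{-4k}=(8k)^{4k^2}$ we arrive at
\begin{equation}\label{eq:three}
h\leq A(\eta+2\psi).
\end{equation}

\emph{4. Conclusion.} Assume that $\psi<\theta h$. Put $\ell=32k^2A\leq(8k)^{4k^2+2}$. Since $k\geq2$, we have
\begin{equation}\label{eq:size}
q\geq(8k)^{6k^3}\geq(8k)^{4k^3+3k+4}\geq16\,k^{k+4}\ell^k.
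\end{equation}
In particular $2A\theta\leq\frac12$, so that \eqref{eq:three} yields $h\leq2A\eta$. Moreover $q\geq\ell$, and so $\lceil kt/\ell\rceil\leq4kq/\ell$.

If $\ell^k\eta\leq\frac12$, then \eqref{eq:one} and Lemma \ref{lem:iso} give
\[\psi\geq\eta'-\eta\geq\frac{\ell\eta}{8kq}=\frac{2k}q\cdot2A\eta\geq\theta h.\]
If $\ell^k\eta>\frac12$, we use Lemma \ref{lem:iso} with $1$ in place of $\ell$. Together with \eqref{eq:size} and \eqref{eq:two}, it gives
\[\eta'-\eta\geq\frac{\eta(1-\eta)}{kt}\geq\frac1{4k^{k+1}\ell^kq}\geq\frac{4k^3}{q^2}\geq\theta(h-\eta),\]
and \eqref{eq:one} again implies $\psi\geq\theta h$. Both cases contradict our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
If $q\geq C_k/2$, we apply Proposition \ref{prop:step} successively to the moduli $q,q+1,\dots,t-1$. Otherwise let $s=q\gauss{t/q}$. Then $t\geq s>t-q>C_k/2$, and so $N_t(K)/t^k\leq N_s(K)/s^k$. Every class modulo $q$ consists of $(s/q)^k$ classes modulo $s$. Hence $N_s(K)/s^k\leq N_q(K)/q^k$.
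\end{proof}

\begin{remark}\label{rem:gap}
The large constant is needed only for moduli that are close to each other: the conclusion of Theorem \ref{thm:mono} also holds if $q\geq3k$ and $t\geq q+3k$. Indeed, as in the proof of Proposition \ref{prop:step}, we may assume that $V=\R^k$. With $\beta=k/q\leq\frac13$ we have $q(1+\beta)/(1-\beta)\leq q+3k\leq t$. Lemma \ref{lem:vol} and the inclusions of step 2 then give
\[\frac{N_t(K)}{t^k}\leq v\Bigl(\frac{1+\beta}tK\Bigr)\leq v\Bigl(\frac{1-\beta}qK\Bigr)\leq\frac{N_q(K)}{q^k}.\]
\end{remark}

\section{Successive minima}\label{sec:min}

It is convenient to extend the numbers $q_i$ to all non-empty compact convex sets $K\subset\R^n$. For a positive integer $s$, put
\[U(K,s)=\lin\{u\in\Z^n: su\in K-K\}.\]
These subspaces decrease as $s$ increases. Let $q_i(K)$ be the least $s$ with $\dim U(K,s)<i$. For a convex body this condition says that $s>2/\lambda_i(K)$, so the two definitions agree. The numbers $q_i(K)$ are monotone under inclusion of $K-K$.

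Adding a sufficiently small ball to $K$ changes neither $\G(K)$ nor the $q_i(K)$. Thus, if Conjecture \ref{conj} is true in dimension $n$, then \eqref{eq:bhw} holds for all non-empty compact convex subsets of $\R^n$. By considering subsets of a coordinate hyperplane, we see that the conjecture is then true in all smaller dimensions as well.

The passage from residue classes to successive minima follows Malikiosis \cite[Theorem 4.2.1]{Mal12}.

\begin{lemma}\label{lem:chain}
Let $K\subset\R^n$ be non-empty, compact and convex, and let $p_1\geq\dots\geq p_n$ be integers with $p_i\geq q_i(K)$. If $n=1$ or $p_{n-1}\geq C_n$, then $\G(K)\leq p_1\cdots p_n$.
\end{lemma}

\begin{proof}
The subspaces $U(K,p_i)$ increase with $i$, and $\dim U(K,p_i)\leq i-1$. So there is a flag $\{0\}=V_0\subset V_1\subset\dots\subset V_n=\R^n$ of subspaces spanned by integral vectors, with $\dim V_i=i$ and $U(K,p_i)\subset V_{i-1}$. Let $N(i,s)$ be the number of classes of $\Z^n$ modulo $s(V_i\cap\Z^n)$ that meet $K$. Then $N(0,s)=\G(K)$ and $N(n,s)\leq s^n$.

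Two integral points of $K$ that are congruent modulo $p_i$ differ by a vector of $V_{i-1}$. Hence $N(i-1,p_i)=N(i,p_i)$. For $1\leq i<n$ we have $p_i\geq C_n\geq C_i$, so Theorem \ref{thm:mono} applies to the sections of $K$ with the integral translates of $V_i$. Summing over these sections, we get
\[N(i,p_i)\leq\Bigl(\frac{p_i}{p_{i+1}}\Bigr)^iN(i,p_{i+1})=\Bigl(\frac{p_i}{p_{i+1}}\Bigr)^iN(i+1,p_{i+1}).\]
Therefore
\[\G(K)=N(1,p_1)\leq p_n^n\prod_{i=1}^{n-1}\Bigl(\frac{p_i}{p_{i+1}}\Bigr)^i=p_1\cdots p_n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Apply Lemma \ref{lem:chain} with $p_i=q_i(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ehrhart}]
We have $q_i(rP)=\gauss{2r/\lambda_i+1}$, and the product of these numbers is $\G(rB)$. If $r\geq C_n\lambda_n/2$, then $q_n(rP)\geq C_n$, and Theorem \ref{thm:large} applies to $rP$.
\end{proof}

\begin{remark}
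Using Remark \ref{rem:gap} in place of Theorem \ref{thm:mono}, the proof of Lemma \ref{lem:chain} shows that \eqref{eq:bhw} also holds if $q_n(K)\geq3n$ and any two of the $q_i(K)$ are either equal or differ by at least $3n$.
\end{remark}

For the proof of Theorem \ref{thm:mixed}, we show that the problem splits at a sufficiently large jump in the sequence of the $q_i$.

\begin{proposition}\label{prop:jump}
Let $1\leq d<n$, and suppose that Conjecture \ref{conj} is true in dimension $n-d$. Let $K\subset\R^n$ be a convex body, and write $q_i=q_i(K)$ and $E=q_{d+1}\cdots q_n$. If
\[q_d\geq C_n\quad\text{and}\quad q_d\geq2^nn^2\,q_{d+1}E,\]
then $K$ satisfies \eqref{eq:bhw}.
\end{proposition}

\begin{proof}
Put $m=n-d$, $p=q_{d+1}$ and $D=q_1\cdots q_d$. We have to show that $\G(K)\leq DE$.

The space $V=U(K,q_d-1)$ has dimension at least $d$. Since $p\leq q_d-1$, it lies in $U(K,p)$, which has dimension at most $d$. Hence $\dim V=d$, and $V\subset U(K,q_i)$ for all $i>d$. After a unimodular transformation we may assume that $V=\R^d\times\{0\}$. Let $\pi\colon\R^d\times\R^m\to\R^m$ be the projection, and for $y\in\pi(K)$ let $K_y=\{x\in\R^d:(x,y)\in K\}$. Then $q_i(K_y)\leq q_i$ for $i\leq d$.

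\smallskip
\emph{1. A bound for sets of large fibres.} Call $y\in\pi(K)$ \emph{good} if $K_y$ contains a translate of $p\Pi$ for some cell $\Pi\subset\R^d$. Let $W\subset\R^m$ be non-empty, compact and convex, and suppose that every element of $W-W$ has the form $\pm(y-y')$ with $y$ good and $y'\in\pi(K)$. We claim that
\begin{equation}\label{eq:W}
q_j(W)\leq q_{d+j}\quad\text{for }j=1,\dots,m.
\end{equation}
Indeed, let $y-y'=q_{d+j}\,u$ with $y$ good, $y'\in\pi(K)$ and $u\in\Z^m$. Since $q_{d+j}\leq p$, the set $K_y-K_{y'}$ contains a translate of $q_{d+j}\Pi$, and hence a point $q_{d+j}\,u'$ with $u'\in\Z^d$. Thus $(u',u)\in U(K,q_{d+j})$. It follows that $U(W,q_{d+j})$ lies in $\pi(U(K,q_{d+j}))$, which has dimension at most $j-1$. This proves \eqref{eq:W}. By the conjecture in dimension $m$, we get $\G(W)\leq E$.

\smallskip
\emph{2. The number of fibres.} By the definition of $V$ and the argument for \eqref{eq:cell}, some fibre $K_{y_0}$ contains a translate of $\frac{q_d-1}d\Pi$ for a cell $\Pi\subset\R^d$. Since $K$ is convex and $q_d-1\geq2dp$, all points of $W=\frac12(\pi(K)+y_0)$ are good. Now \eqref{eq:W} gives $q_j(\pi(K))\leq2q_{d+j}$, and so
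\begin{equation}\label{eq:fibres}
\G(\pi(K))\leq2^mE.
\end{equation}

\emph{3. Thick and thin fibres.} Let $\rho=d(m+1)p$. By hypothesis $2^mE\rho\leq q_d$. Call an integral point $y\in\pi(K)$ \emph{thick} if $q_d(K_y)>\rho$, and \emph{thin} otherwise. We apply Lemma \ref{lem:chain} in $\R^d$, with the sequence $q_1,\dots,q_d$ in the first case and with $q_1,\dots,q_{d-1},\rho$ in the second. This gives
\[\G(K_y)\leq D\quad\text{for thick }y,\qquad\G(K_y)\leq\frac{D\rho}{q_d}\leq\frac D{2^mE}\quad\text{for thin }y.\]
By \eqref{eq:fibres}, all fibres over thin points together contain at most $D$ integral points. If there is no thick point, we are done.

Otherwise let $Y$ be the convex hull of the thick points. By \eqref{eq:cell}, the fibre over a thick point contains a translate of $(m+1)p\,\Pi$ for some cell $\Pi$. By Carath\'eodory's theorem, every point of $Y$ is a convex combination of thick points in which one coefficient is at least $1/(m+1)$. Hence all points of $Y$ are good.

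If there is no thin point, then step 1 with $W=Y$ shows that there are at most $E$ thick points, and so $\G(K)\leq DE$.

Finally, suppose that there is a thin point $b$, and let $W=\conv(Y\cup\{b\})$. For $y,y'\in Y$ and $0\leq\alpha'\leq\alpha\leq1$ we have
\[\bigl(\alpha y+(1-\alpha)b\bigr)-\bigl(\alpha'y'+(1-\alpha')b\bigr)=y-\bigl((1-\alpha)y+\alpha'y'+(\alpha-\alpha')b\bigr),\]
and the point in the last bracket lies in $\pi(K)$. So step 1 applies to $W$, and $\G(W)\leq E$. As $b$ is one of the integral points of $W$, there are at most $E-1$ thick points. Therefore $\G(K)\leq(E-1)D+D=DE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Put $q_i=q_i(K)$ and $T_j=C_n^{(n+1)^{n-j}}$, so that $q_d\geq T_d$. Let $j\geq d$ be the largest index with $q_j\geq T_j$. If $j=n$, then Theorem \ref{thm:large} applies. If $j<n$, then $q_{j+1}<T_{j+1}$. Since $T_{j+1}\geq C_n\geq2^nn^2$, we get
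\[q_j\geq T_{j+1}^{\,n+1}\geq2^nn^2\,q_{j+1}^{\,n}\geq2^nn^2\,q_{j+1}\cdot q_{j+1}q_{j+2}\cdots q_n.\]
The conjecture is true in dimension $n-j\leq n-d$, so Proposition \ref{prop:jump} applies with $j$ in place of $d$. The last assertion follows because the conjecture is true in dimension $3$ by \cite[Corollary 4.1.1]{Mal12}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Suppose that the conjecture is true in dimension $n-1$, and let $P\subset\R^n$ be an integral polytope that violates \eqref{eq:bhw}. Then $P$ is $n$-dimensional, since otherwise a unimodular transformation would map it into $\R^{n-1}\times\{0\}$. By Theorem \ref{thm:mixed} with $d=1$, we have $q_1(P)<T$, where $T=C_n^{(n+1)^{n-1}}$. Minkowski's second theorem gives $\vol(P)\leq T^n$. By Lagarias and Ziegler \cite{LZ}, an $n$-dimensional integral polytope of volume at most $T^n$ is mapped by some unimodular transformation into an integral cube of side $n\cdot n!\,T^n$. Such a cube contains only finitely many integral polytopes, which proves the first assertion.

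If a convex body $K$ violates \eqref{eq:bhw}, then so does the integral polytope $\conv(K\cap\Z^n)$. For an integral polytope, both sides of \eqref{eq:bhw} are computable. It therefore suffices to test all integral polytopes in the above cubes for the dimensions $2,3,\dots,n$ in turn. The conjecture is true in dimension $n$ if and only if none of them violates \eqref{eq:bhw}.
\end{proof}

\end{document}
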